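# Entropy and mean dimension for arbitrary subgroups of amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shinoda and Tsukamoto computed the mean Hausdorff, metric mean and rate distortion dimensions of a $\mathbb Z^2$-subshift under the subaction of $\mathbb Z$. We prove their formulas for every countably infinite amenable group $G$, every subgroup $H$ and every proper length function. Their constant $2$ is replaced by the growth rate of $G/H$. We also compute the mean Hausdorff and rate distortion dimensions for non-conformal metrics, and extend the entropy bound to Lipschitz actions on compact metric spaces. The main tool is a one-sided ergodic theorem that needs no covering lemma.

## 1. Introduction

### Setting

Let $G$ be a countably infinite amenable group, $H\le G$ any subgroup, and $(F_n)$ any left Følner sequence of $H$. Let $\ell:G\to[0,\infty)$ be a *proper length function*: it is symmetric and subadditive, vanishes exactly at $1_G$, and has finite balls $B_r=\{\ell\le r\}$. Word lengths are examples. Fix $\beta>0$ and put
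$$\gamma(r)=|\{gH:g\in B_r\}|,\qquad c^-=\liminf_{r\to\infty}\frac{\gamma(r)}{r^\beta},\qquad c^+=\limsup_{r\to\infty}\frac{\gamma(r)}{r^\beta}.$$

For a finite alphabet $A$, the group acts on $A^G$ by $(gx)_{g'}=x_{g'g}$. A subshift is a nonempty closed $G$-invariant subset. **Entropies always refer to the action of $G$, and mean dimensions to the action of $H$.** Definitions are recalled in §2.

### Previous results

- Shinoda and Tsukamoto [ST] treated $G=\mathbb Z^2$ and $H\cong\mathbb Z$, extending a theorem of Furstenberg. They suggested that their theorem should hold for some noncommutative groups. They also asked for a measure-theoretic proof of the Hausdorff lower bound.
- The most general extension I know is due to Wang, Chen and Zhou [WCZ]. There $G=H\times G_2$, where $H$ has polynomial growth, $G_2$ has linear growth, and the $F_n$ are balls. They bound $\overline{\mathrm{mdim}}_M$ above using $c^+$ and $\underline{\mathrm{mdim}}_H$ below using $c^-$. They obtain the three formulas of [ST] when $c^-=c^+$.
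- For trivial $H$, Hausdorff dimension was identified with entropy by Simpson [Si] for $\mathbb Z^d$, and by Dou and Zhang [DZ] for metrics defined by tempered Følner sequences.
- Tsukamoto [T] proved $\underline{\mathrm{mdim}}_H(X,S,d)\ge h_{\rm top}(S,T)/\log L$ for commuting maps $S,T$ with $T$ being $L$-Lipschitz. He and Huo [Hu] also computed the mean Hausdorff dimension of infinite-dimensional carpets and sponges. Full shifts over compact alphabets are treated in [LPSS].

### New results

**Theorem A.** Let $X\subset A^G$ be a subshift, let $\alpha>1$, and let
$$d(x,y)=\alpha^{-\min\{\ell(g)^\beta\,:\,x_g\ne y_g\}}.$$
Then
$$\underline{\mathrm{mdim}}_H=\overline{\mathrm{mdim}}_H=\underline{\mathrm{mdim}}_M=\frac{c^-h_{\rm top}(X)}{\log\alpha},\qquad \overline{\mathrm{mdim}}_M=\frac{c^+h_{\rm top}(X)}{\log\alpha}.$$
For every $G$-invariant probability measure $\mu$ on $X$,
$$\underline{\mathrm{rdim}}(\mu)=\frac{c^-h_\mu}{\log\alpha},\qquad \overline{\mathrm{rdim}}(\mu)=\frac{c^+h_\mu}{\log\alpha}.$$
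Each formula holds whenever its numerator is not $\infty\cdot0$.

No normality, splitting, polynomial growth, finite generation or temperedness is assumed. The following examples have $c^-=c^+=c$.

1. For $\mathbb Z^m\times\{0\}\le\mathbb Z^n$, with the sup norm and $\beta=n-m>0$, we have $c=2^{n-m}$. The case $(m,n)=(1,2)$ is the main theorem of [ST].
2. Let $H$ be the kernel of an epimorphism $\chi:G\to\mathbb Z$, let $\ell$ be a word length, and let $\beta=1$. Then $c=2\max|\chi(s)|$, with the maximum over the generators. This covers the Heisenberg, lamplighter and solvable Baumslag–Solitar groups.
3. Let $G$ be the permutation group of $\mathbb Z$ generated by $n\mapsto n+1$ and the transposition $(0\ 1)$, with its word length. Let $H$ be the stabilizer of $0$ and $\beta=1$. Then $c=2$, although $H$ contains no nontrivial normal subgroup of $G$.

The case $\infty\cdot0$ is indeterminate. Extend any $\mathbb Z^2$-subshift constantly in a third direction, and keep $H=\mathbb Z$ and $\beta=1$. The entropy becomes $0$ and $c^\pm=\infty$, while the mean dimensions are unchanged.

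Next we let different parts of the alphabet contract at different rates. Let $A=A_1\times\dots\times A_k$, write $x=(x^1,\dots,x^k)$, and put $\pi_ix=(x^1,\dots,x^i)$. For $1<\alpha_1<\dots<\alpha_k$ define
$$d(x,y)=\max_i\ \alpha_i^{-\min\{\ell(g)^\beta\,:\,x^i_g\ne y^i_g\}}.\tag{1}$$
Put $a_i=1/\log\alpha_i$, $a_{k+1}=0$, $w_i=a_i-a_{i+1}$, and
$$\Delta(\mu)=\sum_{i=1}^k w_i\,h_{\pi_i\mu}.$$

**Theorem B.** Suppose $c^-=c^+=c\in(0,\infty)$. For every subshift $X$ with the metric (1), and every $G$-invariant probability measure $\mu$ on $X$,
$$\mathrm{rdim}(\mu)=c\,\Delta(\mu),\qquad \mathrm{mdim}_H=c\max_\nu\Delta(\nu).$$
The maximum is over $G$-invariant probability measures on $X$ and is attained at an ergodic one.

This is a mean-dimension form of the Kenyon–Peres theorem [KP] for arbitrary subshifts. To my knowledge it is new even for $\mathbb Z\le\mathbb Z^2$.

**Theorem C.** Let $\beta=1$, and let $G$ act on a compact metric space $(X,d)$. Suppose that, for some $C\ge1$ and $\alpha>1$,
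$$|B_r|\le Ce^{Cr},\qquad d(gx,gy)\le C\alpha^{\ell(g)}d(x,y)$$
for all $r,g,x,y$. Exclude the case where $c^-h_{\rm top}(X)$ is a product of $0$ and $\infty$. Then
$$\underline{\mathrm{mdim}}_H\ge c^-h_{\rm top}(X)/\log\alpha.$$
Suppose also that there is $\rho>0$ such that, for all $r,x,y$,
$$\max_{g\in B_r}d(gx,gy)<\rho\ \Longrightarrow\ d(x,y)\le C\alpha^{-r}.\tag{2}$$
Then $\mathrm{mdim}_H=\underline{\mathrm{mdim}}_M=c^-h_{\rm top}(X)/\log\alpha$.

If $\ell$ is a word length, every expansive action has a compatible metric satisfying all these hypotheses for some $C$ and $\alpha$.

In §9 we show that subadditivity of $\ell$ cannot be replaced by the Følner property of its balls. The same example shows that temperedness cannot be deleted from the theorem of [DZ].

### Method

The Hausdorff lower bound needs control of the sets $B_rF$ at all large $r$ simultaneously, uniformly in $F\subset H$. The proofs in [ST, WCZ, DZ] use covering lemmas that require doubling or temperedness. Uniform temperedness already fails in the lamplighter group. If $F$ is the group of lamps in $[-N,N]$ and $r<N$ is a positive integer, then
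$$|B_{r+1}F|=(2r+3)|F|,\qquad |(B_rF)^{-1}B_{r+1}F|\ge2^r|F|.$$

We instead bound the information function below by an ergodic sum (§3). We then control that sum at all scales using a Lipschitz function that solves a variational problem (§4). This also gives a measure-theoretic proof of the kind requested in [ST].

## 2. Preliminaries

Logarithms are natural and $\mathsf H$ denotes Shannon entropy. For finite $E\subset G$ write
$$S_Ef(x)=\sum_{g\in E}f(gx),\qquad d_E(x,y)=\max_{g\in E}d(gx,gy).$$
The letter $F$ always denotes a nonempty finite subset of $H$.

### Dimensions

Let $\#(X,d,\varepsilon)$ be the least size of an open cover by sets of diameter $<\varepsilon$. Let $\mathcal H^s_\varepsilon(X,d)$ be the infimum of $\sum_j(\operatorname{diam}E_j)^s$ over countable covers by sets of diameter $<\varepsilon$. Put $\dim_H(X,d,\varepsilon)=\sup\{s\ge0:\mathcal H^s_\varepsilon\ge1\}$. Then
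$$\overline{\mathrm{mdim}}_M=\limsup_{\varepsilon\to0}\lim_n\frac{\log\#(X,d_{F_n},\varepsilon)}{|F_n|\log(1/\varepsilon)},\qquad
\overline{\mathrm{mdim}}_H=\lim_{\varepsilon\to0}\limsup_n\frac{\dim_H(X,d_{F_n},\varepsilon)}{|F_n|}.$$

Let $R_F(\varepsilon)$ be the infimum of the mutual information $I(x;y)$, where $x\sim\mu$ and $y=(y_z)_{z\in F}\in X^F$ satisfy $\mathbb E\,|F|^{-1}\sum_z d(zx,y_z)<\varepsilon$. Set
$$\overline{\mathrm{rdim}}(\mu)=\limsup_{\varepsilon\to0}\ \inf_n\frac{R_{F_n}(\varepsilon)}{|F_n|\log(1/\varepsilon)}.$$
Our proofs work equally with $\liminf_n$ or $\limsup_n$ in place of $\inf_n$.

The lower dimensions are defined by replacing $\limsup$ with $\liminf$. We omit the bars when the two agree. A minimal $\varepsilon$-cover shows that
$$\underline{\mathrm{mdim}}_H\le\overline{\mathrm{mdim}}_H\le\underline{\mathrm{mdim}}_M.\tag{3}$$

### Standard facts

We use the following results; see [KL, MO]. On a subshift, along any left Følner sequence $(E_n)$ of $G$,
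$$h_\mu=\lim_n\frac{\mathsf H(x|_{E_n})}{|E_n|},\qquad h_{\rm top}=\lim_n\frac{\log|X_{E_n}|}{|E_n|},$$
where $X_E$ is the set of patterns on $E$. The map $\mu\mapsto h_\mu$ is affine and upper semicontinuous. For continuous $\varphi$, the variational principle states that
$$\lim_n\frac1{|E_n|}\log\sum_{p\in X_{E_n}}\ \sup_{x|_{E_n}=p}e^{S_{E_n}\varphi(x)}=\max_\mu\Big(h_\mu+\int\varphi\,d\mu\Big).\tag{4}$$
For any action on a compact metric space, $h_{\rm top}$ is the supremum of $h_\mu$ over ergodic $\mu$. Also $h_\mu(\mathcal P)\to h_\mu$ as the diameter of the finite partition $\mathcal P$ tends to $0$.

### Cosets and boundaries

Choose a shortest element in each left coset of $H$. Let $T_r$ be the set of chosen elements in $B_r$. Multiplication $T_r\times F\to B_rF$ is injective, and $B_r\subset T_rK$ for some finite $K\subset H$ depending on $r$. Hence
$$|B_rF|\ge|T_rF|=\gamma(r)|F|,\qquad |B_rF_n|/|F_n|\to\gamma(r).\tag{5}$$

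For finite $K,E\subset G$ put $\partial_K(E)=\sum_{s\in K}|sE\triangle E|$. Then $\partial_K(E\setminus E')\le\partial_K(E)+\partial_K(E')$. If $K\subset B_m$, then (5) gives
$$\limsup_n\partial_K(B_rF_n)/|F_n|\le2|K|\big(\gamma(r+m)-\gamma(r)\big).\tag{6}$$

**Lemma 1.** Suppose that $\Phi(E)\le C|E|$ for all finite $E\subset G$. Suppose also that $\limsup\Phi(E_n)/|E_n|\le L$ along every Følner sequence, where $0\le L<\infty$.

(a) For every $\eta>0$ there are $K$ and $C'$ such that $\Phi(E)\le(L+\eta)|E|+C'\partial_K(E)$ for all $E$.

(b) Suppose $\Phi$ is increasing, and put $\bar\Phi(r)=\limsup_n\Phi(B_rF_n)/|F_n|$. Then $\liminf\bar\Phi(r)/r^\beta\le c^-L$ if $c^-<\infty$, and $\limsup\bar\Phi(r)/r^\beta\le c^+L$ if $c^+<\infty$.

*Proof.* (a) There are $K$ and $\delta>0$ such that $\partial_K(E)\le\delta|E|$ implies $\Phi(E)\le(L+\eta)|E|$. Otherwise some Følner sequence would violate the hypothesis. Take $C'=|C|/\delta$.

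(b) Fix $\lambda>1$ and $m>0$ with $K\subset B_m$. Put $N=\lfloor(\lambda-1)r/m\rfloor$. One of the radii $r'=r+jm$, $0\le j<N$, satisfies $\gamma(r'+m)-\gamma(r')\le\gamma(\lambda r)/N$. By (a), (5) and (6),
$$\bar\Phi(r)\le\bar\Phi(r')\le\big(L+\eta+2C'|K|/N\big)\gamma(\lambda r).$$
Divide by $r^\beta$ and let $r\to\infty$. Then let $\eta\to0$ and $\lambda\to1$. ∎

**Lemma 2.** Let $\mu$ be a probability measure on $X$ and let $s,\varepsilon_0>0$. Suppose that for every $F$ there is a set $Y$ with $\mu(Y)\ge1/2$ and
$$\mu\{y\in Y:d_F(x,y)\le\varepsilon\}\le\varepsilon^{s|F|}\qquad(x\in Y,\ 0<\varepsilon<\varepsilon_0).$$
Then $\underline{\mathrm{mdim}}_H\ge s$.

*Proof.* Let $\varepsilon<\min(1,\varepsilon_0)$. Summing over the members of a cover that meet $Y$ gives $\mathcal H_\varepsilon^{s|F|}(X,d_F)\ge1/2$. For $0<s'<s$ it follows that $\mathcal H^{s'|F|}_\varepsilon(X,d_F)\ge\varepsilon^{-(s-s')}/2$. This is at least $1$ for small $\varepsilon$, independently of $F$. ∎

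## 3. An information inequality

Let $\mu$ be an invariant probability measure on $(A_1\times\dots\times A_k)^G$. Regard $x$ as indexed by $\mathcal I=G\times\{1,\dots,k\}$. For $J\subset\mathcal I$, let $[x]_J$ be the cylinder of $x$ over $J$. Put
$$\kappa_i=h_{\pi_i\mu}-h_{\pi_{i-1}\mu},\qquad h_{\pi_0\mu}=0,$$
so that $\Delta(\mu)=\sum_i a_i\kappa_i$.

The next lemma combines Kieffer's random past [K] (see also [AMR]) with a likelihood-ratio argument in the spirit of Algoet and Cover [AC].

**Lemma 3.** There are measurable functions $f_i\ge0$ with $\int f_i\,d\mu=\kappa_i$ such that, for every finite $J\subset\mathcal I$,
$$\int\mu([x]_J)\,e^{f_J(x)}\,d\mu(x)\le1,\qquad\text{where } f_J(x)=\sum_{(g,i)\in J}f_i(gx).\tag{7}$$
In particular, by Jensen's inequality,
$$\mathsf H(x|_J)\ge\sum_{(g,i)\in J}\kappa_i.\tag{8}$$

*Proof.* Let $(\xi_g)_{g\in G}$ be independent uniform variables in $[0,1]$. Order $\mathcal I$ by declaring $(g',i')\prec(g,i)$ if $i'<i$, or if $i'=i$ and $\xi_{g'}<\xi_g$. Let $P_\xi(v)$ be the set of predecessors of $v$.

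Let $p_{\xi,v}(x)$ be the conditional $\mu$-probability of the observed symbol $x_v$, given $x|_{P_\xi(v)}$. Martingale convergence along a finite exhaustion of $\mathcal I$ provides a version jointly measurable in $(\xi,x)$. Define
$$f_i(x)=\mathbb E_\xi\big[-\log p_{\xi,(1_G,i)}(x)\big].$$
By invariance, $f_i(gx)=\mathbb E_\xi[-\log p_{\xi,(g,i)}(x)]$ almost everywhere.

We first compute the integral. For finite $E\subset G$, the chain rule gives
$$\mathsf H(\pi_ix|_E)-\mathsf H(\pi_{i-1}x|_E)=\sum_{g\in E}\mathbb E_\xi\,\mathsf H\big(x^i_g\ \big|\ x|_{P_\xi(g,i)\cap(E\times\{1,\dots,k\})}\big).$$
Each summand lies between $\int f_i$ and $\log|A|$. Given $\eta>0$, martingale and dominated convergence provide a finite $K$ such that the summand is at most $\int f_i+\eta$ whenever $Kg\subset E$. Dividing by $|E|$ along a Følner sequence gives $\int f_i=\kappa_i$.

Now fix $\xi$ and list $J$ as $v_1\prec\dots\prec v_n$. Write $p_j=p_{\xi,v_j}$. Let $\tilde p_j$ be the conditional probability of $x_{v_j}$ given $x_{v_1},\dots,x_{v_{j-1}}$, so that $\mu([x]_J)=\prod_j\tilde p_j$. Summing over the possible symbols at $v_j$ gives
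$$\mathbb E_\mu\big[\tilde p_j/p_j\ \big|\ x|_{P_\xi(v_j)}\big]\le1.$$
For $l<j$, the ratio $\tilde p_l/p_l$ is a function of $x|_{P_\xi(v_j)}$. Conditioning successively for $j=n,\dots,1$ therefore gives
$$\int\mu([x]_J)\prod_jp_j^{-1}\,d\mu\le1.$$
Average over $\xi$. Jensen's inequality gives $e^{f_J}\le\mathbb E_\xi\prod_jp_j^{-1}$, and (7) follows. ∎

## 4. A uniform one-sided ergodic theorem

Amenability is not used in this section. Put $|g|=\lceil\ell(g)\rceil$, which is again a proper length function. The function $u$ below is motivated by Kantorovich potentials in optimal transport and by their use in sandpile models.

**Lemma 4.** Let $G$ act ergodically and essentially freely on a standard probability space $(\Omega,\mu)$, preserving $\mu$. Let $f\ge0$ be integrable, $0\le b<\int f$, and $\delta>0$. There is an integer $R\ge0$ with the following property. For every integer $M\ge1$ there is a measurable $u:\Omega\to\{0,\dots,M\}$ such that:

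1. $|u(gx)-u(x)|\le|g|$ for all $g$ and almost all $x$.
2. $\mu(u>R)\le\delta$.
3. For almost every $x$, every real $m\in[0,M)$, and every finite $W\subset\{g:u(gx)\le m\}$,
$$S_{B_mW}f(x)\ge b|W|.$$

*Proof.* Let $\mathcal L$ be the set of measurable functions $\Omega\to\{0,\dots,M\}$ satisfying property 1. It is closed under countable suprema and infima. We take $u$ to maximize
$$\mathcal E(u)=\int(b-f)\,u\,d\mu$$
over $\mathcal L$.

*Existence.* Call $\sup_{\mathcal L}\mathcal E-\mathcal E(v)$ the deficit of $v$. Since $\mathcal E(v\vee v')+\mathcal E(v\wedge v')=\mathcal E(v)+\mathcal E(v')$, the deficit of $v\vee v'$ is at most the sum of the two deficits. Choose $u_n$ with deficit at most $2^{-n}$. By dominated convergence, $\sup_{n\ge j}u_n$ has deficit at most $2^{1-j}$. Thus $u=\limsup_n u_n$ is a maximizer.

*Property 2.* Put $\sigma=\int f-b>0$. By ergodicity and the Hahn–Banach theorem, coboundaries of bounded functions span a dense subspace of the mean-zero functions in $L^1$. So we can write
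$$f=\int f+\sum_{l=1}^n(v_l\circ s_l-v_l)+\zeta,\qquad v_l\in L^\infty,\quad s_l\in G,\quad\|\zeta\|_1\le\sigma\delta/2.$$
This decomposition does not depend on $M$.

For $j\ge0$ let $\Omega_j=\{u>j\}$. The function $u-1_{\Omega_j}$ belongs to $\mathcal L$, so maximality gives $\int_{\Omega_j}(b-f)\ge0$. Therefore
$$\sigma\mu(\Omega_j)\le\sigma\delta/2+\sum_l\|v_l\|_\infty\,\mu(s_l\Omega_j\triangle\Omega_j).$$
Also
$$\sum_{j\ge0}\mu(s\Omega_j\triangle\Omega_j)=\int|u\circ s^{-1}-u|\,d\mu\le|s|.$$
The sets $\Omega_j$ decrease, so averaging over $0\le j\le R$ gives
$$\mu(\Omega_R)\le\frac\delta2+\frac{\sum_l\|v_l\|_\infty|s_l|}{\sigma(R+1)}.$$
This is at most $\delta$ for a suitable $R$ independent of $M$.

*Property 3.* For finite $W\subset G$ define
$$D(x,W)=\{g:\ u(gx)=u(wx)-|gw^{-1}|\text{ for some }w\in W\}.$$
If $u(wx)\le m$ for all $w\in W$, then $W\subset D(x,W)\subset B_mW$, because $u\ge0$. Since $f\ge0$ and $b\ge0$, it suffices to prove that
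$$S_{D(x,W)}(b-f)(x)\le0$$
for almost every $x$ such that $u(wx)<M$ for all $w\in W$.

Suppose this fails. There are countably many finite subsets of $G$. So there are fixed $W,D$ and a set $E$ of positive measure on which
$$D(x,W)=D,\qquad \max_{w\in W}u(wx)<M,\qquad S_D(b-f)(x)>0.$$
By freeness, we may shrink $E$ so that the sets $gE$, $g\in D$, are disjoint. Let $U$ be their union and put $u'=u+1_U$. We claim that $u'\in\mathcal L$.

On $U$ we have $u<M$, so $u'\le M$. All the quantities in property 1 are integers. Hence it can fail for $u'$ only at a pair $y\in U$, $sy\notin U$ with $u(y)-u(sy)=|s|$. Write $y=gx$ with $x\in E$ and $g\in D$, and let $w\in W$ witness that $g\in D(x,W)$. Then
$$u(sgx)=u(wx)-|gw^{-1}|-|s|\le u(wx)-|sgw^{-1}|\le u(sgx).$$
Equality holds throughout, so $sg\in D$. Thus $sy\in U$, and no such pair exists. This proves the claim.

Finally, $\mathcal E(u')-\mathcal E(u)=\int_ES_D(b-f)\,d\mu>0$, contradicting maximality. ∎

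For $q>1$ put
$$\mathcal R_q=\{q^j:j=0,1,\dots\},\qquad U_r=B_{(q-1)r}T_r\subset B_{qr}.$$

**Proposition 5.** Let $G$ act ergodically on a standard probability space, preserving $\mu$. Let $f\ge0$ be integrable, $0\le b<\int f$, $q>1$ and $\delta>0$. There is $r_0\ge1$ such that, for every $F$, the following holds outside a set of measure at most $\delta$:
$$S_{U_rF}f(x)\ge b\,\gamma(r)|F|\qquad\text{for all }r\in\mathcal R_q\text{ with }r\ge r_0.\tag{9}$$
Outside the same set,
$$S_{B_rF}f(x)\ge b\,\gamma(r/q^2)|F|\qquad\text{for all real }r\ge q^2r_0.\tag{10}$$

*Proof.* The product with the Bernoulli shift $[0,1]^G$ is ergodic and essentially free, so we may assume freeness.

Choose $b'\in(b,\int f)$ and $\theta\in(0,1)$ with $(1-\theta)b'\ge b$. There is $N=N(q)$ such that every positive number lies in at most $N$ of the intervals $((q-1)r,2r]$, $r\in\mathcal R_q$. Apply Lemma 4 with $b'$ and $\theta\delta/(N+1)$ to obtain $R$. Put
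$$r_0=\max\{R+1,\ R/(q-1)\}.$$

Fix $F$ and $M$, take $u$ from Lemma 4, and define
$$Z(x)=\frac{|\{z\in F:u(zx)>R\}|}{|F|}+\sum_{\substack{r\in\mathcal R_q\\ r\ge r_0}}\frac{|\{g\in T_rF:(q-1)r<u(gx)\le2r\}|}{|T_rF|}.$$
By invariance and the choice of $N$,
$$\int Z\,d\mu\le(N+1)\,\mu(u>R)\le\theta\delta.$$
So $Z\le\theta$ outside a set of measure at most $\delta$.

Suppose $Z(x)\le\theta$, and let $r\in\mathcal R_q$ with $r\ge r_0$. If $\tau\in T_r$, $z\in F$ and $u(zx)\le R$, then $u(\tau zx)\le R+r+1\le2r$. Each element of $T_rF$ has a unique expression $\tau z$. Hence the set
$$W=\{g\in T_rF:u(gx)\le(q-1)r\}$$
has at least $(1-\theta)\gamma(r)|F|$ elements. If $(q-1)r<M$, property 3 gives
$$S_{U_rF}f(x)\ge b'|W|\ge b\gamma(r)|F|.$$

Thus the event that (9) holds for all its radii $r<M/(q-1)$ has measure at least $1-\delta$. These events do not involve $u$, and they decrease with $M$. Letting $M\to\infty$ proves (9).

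For (10), apply (9) at a radius $r'\in\mathcal R_q\cap[r/q^2,r/q]$, and use $U_{r'}\subset B_r$ and $f\ge0$. ∎

## 5. Lower bounds for subshifts

We work with the metric (1), which includes that of Theorem A as the case $k=1$. Put
$$V(t)=B_{t^{1/\beta}},\qquad J(t,F)=\bigcup_{i=1}^k V(a_it)F\times\{i\}.$$
Directly from the definitions,
$$d_F(x,y)<e^{-t}\iff y\in[x]_{J(t,F)}.\tag{11}$$
By compactness, these cylinders have $d_F$-diameter $<e^{-t}$.

**Proposition 6.** Let $\mu$ be ergodic with $\Delta(\mu)>0$. Let $0<s<c^-\Delta(\mu)$ and $\delta>0$. There is $\varepsilon_0>0$ such that, for every $F$, all $x$ outside a set of measure at most $\delta$ satisfy
$$\mu\{y:d_F(x,y)\le\varepsilon\}\le\varepsilon^{s|F|}\qquad\text{for all }0<\varepsilon<\varepsilon_0.$$

*Proof.* Choose a finite $c'<c^-$, a number $q>1$, and $b_i\in[0,\kappa_i)$, taking $b_i=0$ when $\kappa_i=0$, so that
$$c'q^{-2\beta}\sum_i a_ib_i=s+2\eta\quad\text{for some }\eta>0.$$
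Apply (10) to each function $f_i$ of Lemma 3 with $\kappa_i>0$. We obtain $t_0$, independent of $F$, such that outside a set of measure $\delta/2$,
$$f_{J(t,F)}(x)\ge(s+2\eta)t|F|\qquad\text{for all }t\ge t_0.$$

For each $t$, (7) and Markov's inequality give
$$\mu([x]_{J(t,F)})\,e^{f_{J(t,F)}(x)}\le e^{\eta t|F|}$$
outside a set of measure $e^{-\eta t}$. Enlarge $t_0$ so that $\eta t_0\ge s$ and the sum of $e^{-\eta t}$ over integers $t\ge t_0$ is at most $\delta/2$. Then, outside a set of measure $\delta$,
$$\mu([x]_{J(t,F)})\le e^{-(s+\eta)t|F|}\le e^{-s(t+1)|F|}$$
for all integers $t\ge t_0$. Given small $\varepsilon$, choose the integer $t$ with $e^{-t-1}\le\varepsilon<e^{-t}$ and use (11). ∎

The function $\Delta$ is affine and upper semicontinuous. It therefore attains its maximum $\Delta^*$ at an ergodic measure. Lemma 2 and Proposition 6 give
$$\underline{\mathrm{mdim}}_H\ge c^-\Delta^*\tag{12}$$
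whenever the product is defined.

For rate distortion we follow the use of Fano's inequality in [ST]. Put
$$\vartheta(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)+\delta\log|A|.$$

**Lemma 7.** For every invariant $\mu$, every $F$, $t>0$ and $0<\delta<1/2$,
$$R_F(e^{-t})\le\mathsf H(x|_{J(t,F)}),\tag{13}$$
$$R_F(\delta e^{-t})\ge|F|\sum_i\big(\kappa_i-\vartheta(\delta)\big)\,\gamma\big((a_it)^{1/\beta}\big).\tag{14}$$

*Proof.* For (13), choose a point of $X$ in each cylinder over $J(t,F)$ that meets $X$. Let $x'$ be the chosen point in the cylinder of $x$, and take $y_z=zx'$.

For (14), let $y$ have mean distortion less than $\delta e^{-t}$. Put $J=\bigcup_iT_{(a_it)^{1/\beta}}F\times\{i\}$. At the site $(\tau z,i)\in J$, estimate $x^i_{\tau z}=(zx)^i_\tau$ by $(y_z)^i_\tau$. An error forces $d(zx,y_z)\ge e^{-t}$.

Each $z\in F$ accounts for the same number of sites. So the error probability, averaged over $J$, is less than $\delta$. Data processing, Fano's inequality at each site, and concavity of $\vartheta$ give
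$$I(x;y)\ge\mathsf H(x|_J)-|J|\vartheta(\delta).$$
Now apply (8) and (5). ∎

## 6. Proof of Theorem A

Here $k=1$, $\kappa_1=h_\mu$, and $\Delta^*=h_{\rm top}/\log\alpha$. By (11),
$$\#(X,d_F,\alpha^{-r^\beta})=|X_{B_rF}|.$$
Applying (8) to a measure of maximal entropy, and then (5), gives
$$\log|X_{B_rF}|\ge h_{\rm top}\,\gamma(r)|F|.$$
This proves the lower bounds for both metric mean dimensions. Lemma 1(b), with $\Phi(E)=\log|X_E|$, proves the upper bounds when the relevant constant $c^\pm$ is finite. If that constant is infinite and $h_{\rm top}>0$, no upper bound is needed.

The mean Hausdorff formulas now follow from (3) and (12).

For rate distortion, the lower bounds follow from (14), by letting $t\to\infty$ and then $\delta\to0$. They are trivial when $h_\mu=0$. The upper bounds follow from (13) and Lemma 1(b), with $\Phi(E)=\mathsf H(x|_E)$. ∎

## 7. Proof of Theorem B

The lower bounds follow from (12) and (14). We prove the upper bounds.

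Write $F=F_n$. In this section $o(1)$ denotes a quantity that tends to zero when first $n\to\infty$ and then $t_0\to\infty$. The convergence is uniform in $x\in X$ and in $t\in[t_0/\Lambda,\Lambda t_0]$, for every fixed $\Lambda>1$.

Only finitely many sets $V(t)$ occur in a bounded range of $t$. Thus (5), (6) and $\gamma(r)\sim cr^\beta$ give
$$|V(t)F|=(c+o(1))t|F|,\qquad\partial_K(V(t)F)=o(1)t|F|\tag{15}$$
for every fixed $K$. Define the shells
$$E_i(t)=V(a_it)F\setminus V(a_{i+1}t)F\quad(i<k),\qquad E_k(t)=V(a_kt)F.$$
They satisfy
$$|E_i(t)|=(cw_i+o(1))t|F|,\qquad\partial_K(E_i(t))=o(1)t|F|.\tag{16}$$

Specifying $x|_{J(t,F)}$ is the same as specifying $\pi_ix$ on $E_i(t)$ for each $i$. By subadditivity of entropy, Lemma 1(a) and (16),
$$\mathsf H(x|_{J(t,F)})\le\sum_i\mathsf H(\pi_ix|_{E_i(t)})\le(c\Delta(\mu)+o(1))t|F|.$$
Together with (13), this proves the rate distortion formula.

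It remains to show that $\overline{\mathrm{mdim}}_H\le c\Delta^*$. Fix $\eta>0$.

**Step 1: continuous majorants of entropy.** Let $\mathcal C_i$ be the convex set of $\varphi\in C(\pi_iX)$ such that $\int\varphi\,d\nu\ge h_\nu$ for every invariant $\nu$ on $\pi_iX$. Entropy is concave and upper semicontinuous, so Hahn–Banach separation gives $h_\nu=\inf_{\varphi\in\mathcal C_i}\int\varphi\,d\nu$.

The expression $\sum_iw_i\int\varphi_i\circ\pi_i\,d\mu$ is affine and continuous in $\mu$ and in $(\varphi_i)$ separately. The set of invariant measures is compact and convex. By the minimax theorem there are $\varphi_i\in\mathcal C_i$ such that $\psi=\sum_iw_i\,\varphi_i\circ\pi_i$ satisfies
$$\int\psi\,d\mu\le\Delta^*+\eta\quad\text{for every invariant }\mu.$$

Limits of empirical measures along Følner sequences are invariant. So Lemma 1(a) applies to $\Phi(E)=\sup_xS_E\psi(x)$ with $L=\Delta^*+\eta$. By (15),
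$$S_{V(t)F}\psi(x)\le\big(c(\Delta^*+\eta)+o(1)\big)t|F|.\tag{17}$$

**Step 2: counting cylinders.** Put
$$\Psi_t(x)=\sum_iS_{E_i(t)}\varphi_i(\pi_ix),\qquad s=c(\Delta^*+\eta)+2\eta.$$
Call a cylinder over $J(t,F)$ *good* if it contains some $x\in X$ with $\Psi_t(x)\le st|F|$.

The right side of (4), for $-\varphi_i$ on $\pi_iX$, is at most $0$. Lemma 1(a) and (16) therefore give
$$\sum_{p\in(\pi_iX)_{E_i(t)}}\ \sup_{y|_{E_i(t)}=p}e^{-S_{E_i(t)}\varphi_i(y)}\le e^{o(1)t|F|}.$$
Multiply these inequalities over $i$. Each good cylinder contributes a distinct term of size at least $e^{-st|F|}$ to the product. Hence
$$\text{the number of good cylinders over }J(t,F)\text{ is at most }e^{(s+o(1))t|F|}.\tag{18}$$

**Step 3: every point has a good scale.** We adapt the scale selection argument of McMullen [Mc] and Kenyon–Peres [KP]. Fix $x$ and set
$$m_i(t)=\frac{S_{V(t)F}\varphi_i(\pi_ix)}{t|F|}.$$
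Then $|m_i(t)|\le c\|\varphi_i\|_\infty+o(1)$, and
$$\frac{\Psi_t(x)}{t|F|}=\sum_{i\le k}a_i\,m_i(a_it)-\sum_{i<k}a_{i+1}\,m_i(a_{i+1}t).$$

Average over $[t_0,e^Lt_0]$ with respect to the probability measure $dt/(Lt)$. Replacing $m_i(at)$ by $m_i(t)$ changes its average by at most
$$2|\log a|\,\big(c\|\varphi_i\|_\infty+o(1)\big)/L.$$
After these replacements the integrand is $\sum_iw_im_i(t)$, which is bounded by (17). So the average of $\Psi_t(x)/(t|F|)$ is at most
$$c(\Delta^*+\eta)+C_0/L+o(1),$$
where $C_0$ depends only on $c$, the $a_i$ and the $\varphi_i$.

Fix $L>C_0/\eta$. Some $t\in[t_0,e^Lt_0]$ gives a value no larger than this average. By (15), replacing $t$ with $\lceil t\rceil$ changes the value by $o(1)$.

It follows that, for large $t_0$ and then all large $n$, the good cylinders with integer $t\in[t_0,e^Lt_0+1]$ cover $X$. By (11) and (18),
$$\mathcal H^{(s+2\eta)|F|}_{e^{-t_0}}(X,d_F)\le\sum_{t\in\mathbb N,\ t\ge t_0}e^{-\eta t|F|}<1.$$
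Hence $\overline{\mathrm{mdim}}_H\le s+2\eta$. Let $\eta\to0$. ∎

## 8. Proof of Theorem C

### The lower bound

Rescaling $\ell$ and enlarging $C$, we may assume $\alpha=e$. Let $0<s<c^-h_{\rm top}$. Choose a finite $c'\in(0,c^-)$, an ergodic $\mu$, and $b<h_\mu$ with $c'b>s$.

We use a standard partition with thin boundaries. For each $p\in X$, the function $R\mapsto\mu\{x:d(p,x)\le R\}$ is differentiable almost everywhere. Cover $X$ by finitely many small balls $B(p_j,R_j)$ whose radii are points of differentiability. Let $\mathcal P$ be the partition they generate. If the balls are small enough, then $h_\mu(\mathcal P)>b$. The sets
$$N(\varepsilon)=\bigcup_j\{x:|d(p_j,x)-R_j|\le\varepsilon\}$$
satisfy $\mu(N(\varepsilon))\le C_1\varepsilon$. If $x\notin N(\varepsilon)$ and $d(x,y)\le\varepsilon$, then $x$ and $y$ lie in the same atom of $\mathcal P$.

Choose $\eta>0$ small, and then $q>1$ close to $1$, so that
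$$C(q-1)\le\eta/2,\qquad c'\big(b-\eta-\eta\log|\mathcal P|\big)>sq(q+\eta).\tag{19}$$
For $r\in\mathcal R_q$ let $Z_r(x)=\{g\in U_rF:gx\in N(e^{-\eta r})\}$. Since $|U_rF|\le|B_{(q-1)r}|\,\gamma(r)|F|$, we have
$$\int|Z_r|\,d\mu\le CC_1e^{-\eta r/2}\gamma(r)|F|.$$

Apply Lemma 3 with $k=1$ to the symbolic factor defined by $\mathcal P$. Combine (9) for the resulting function with Markov's inequality, applied to (7) and to $|Z_r|$. We obtain $r_0$, independent of $F$, and a set $Y$ with $\mu(Y)\ge1/2$, such that for all $x\in Y$ and all $r\in\mathcal R_q$ with $r\ge r_0$:

- the atom of $\bigvee_{g\in U_rF}g^{-1}\mathcal P$ containing $x$ has measure at most $e^{-(b-\eta)\gamma(r)|F|}$;
- $|Z_r(x)|\le\eta\gamma(r)|F|$.

Indeed, the two uses of Markov's inequality at radius $r$ discard measure at most $e^{-\eta\gamma(r)}+CC_1\eta^{-1}e^{-\eta r/2}$. This is summable over $\mathcal R_q$, because $\gamma(r)\ge c'r$ for large $r$.

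Put $\varepsilon_r=C^{-1}e^{-(q+\eta)r}$. If $d_F(x,y)\le\varepsilon_r$, then $d(gx,gy)\le e^{-\eta r}$ for all $g\in U_rF$. So the $\mathcal P$-names of $x$ and $y$ agree on $U_rF\setminus Z_r(x)$. This leaves at most $|\mathcal P|^{|Z_r(x)|}$ possible names for $y$ on $U_rF$. For $x\in Y$ we conclude that
$$\mu\{y\in Y:d_F(x,y)\le\varepsilon_r\}\le e^{-(b-\eta-\eta\log|\mathcal P|)\gamma(r)|F|}\le\varepsilon_{qr}^{\,s|F|}.$$
The last inequality holds by (19) for all large $r$, independently of $F$. Every small $\varepsilon$ lies in some interval $(\varepsilon_{qr},\varepsilon_r]$. Lemma 2 now gives $\underline{\mathrm{mdim}}_H\ge s$.

### Equality

Condition (2) implies
$$\#(X,d_F,2C\alpha^{-r})\le\#(X,d_{B_rF},\rho).$$
The function $\Phi(E)=\log\#(X,d_E,\rho)$ is increasing and $O(|E|)$. Its growth rate along Følner sequences is at most $h_{\rm top}$. For $c^-<\infty$, Lemma 1(b) gives $\underline{\mathrm{mdim}}_M\le c^-h_{\rm top}/\log\alpha$, and (3) completes the proof. For $c^-=\infty$, the lower bound suffices.

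### Expansive actions

We use Fathi's construction of a metric [F], as in [MT]. Let $d'$ be a compatible metric with expansive constant $\rho_0$. Put
$$n(x,y)=\min\{\ell(g):d'(gx,gy)>\rho_0\}.$$
By compactness, there is $m>0$ such that $d'_{B_m}(x,y)\le\rho_0$ implies $d'(x,y)\le\rho_0/2$. The triangle inequality then gives
$$n(x,z)\ge\min\{n(x,y),n(y,z)\}-m.$$

With $\alpha=2^{1/m}$, the function $Q=\alpha^{-n}$ satisfies $Q(x,z)\le2\max\{Q(x,y),Q(y,z)\}$. Frink's metrization lemma provides a metric $d$ with $Q/4\le d\le Q$. It is compatible, because $n(x,y)\to\infty$ exactly when $d'(x,y)\to0$.

Since $n(x,y)\le n(gx,gy)+\ell(g)$, we have $d(gx,gy)\le4\alpha^{\ell(g)}d(x,y)$. If $d_{B_r}(x,y)<1/4$, then $n(gx,gy)>0$ for all $g\in B_r$, so $n(x,y)>r$. This proves (2). Finally, word balls grow at most exponentially. ∎

## 9. The Følner property alone is not enough

Take $G=\mathbb Z$, $H=\{0\}$ and $\beta=1$, so that mean Hausdorff dimension is Hausdorff dimension. If we replace $\ell$ by a bijection $\omega:\mathbb Z\to\{0,1,2,\dots\}$, then $c^\pm=1$.

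**Proposition 8.** There are a bijection $\omega$ whose sublevel sets form a Følner sequence, and a subshift $X\subset\{0,1\}^{\mathbb Z}$ with $h_{\rm top}(X)\ge\frac12\log2$, such that $X$ has Hausdorff dimension $0$ for the metric
$$d(x,y)=e^{-\min\{\omega(m)\,:\,x_m\ne y_m\}}.$$

*Proof.* We list the integers in stages, starting with $0$, and let $\omega$ be the position in the list.

At the start of stage $j\ge1$, let $n_1$ be the number of integers already listed. Put $p_j=2^{j+2}$ and $n_{i+1}=(j+1)n_i$. Choose an integer $L_j\ge jn_{p_j}$ exceeding the absolute values of all listed integers. List, in order and from left to right, the intervals
$$I_i=iL_j+[0,jn_i),\qquad1\le i\le p_j.$$
End the stage by listing one unlisted integer of least absolute value.

Every integer is eventually listed. Each completed interval at least doubles the length of the list. So the first $n$ listed integers form $O(\log n)$ intervals, and the sublevel sets are Følner.

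Let $X$ consist of all $x$ such that, for every $j$, there is $z_j\in\mathbb Z$ with $x=0$ on
$$z_j+[0,2L_j)+p_jL_j\mathbb Z.$$
This set is closed and shift-invariant. The choice $z_j=-2L_j$ constrains at most $\sum_j2n/p_j=n/2$ positions in $[0,n)$. Hence $h_{\rm top}(X)\ge\frac12\log2$.

Fix $j$. Every $x\in X$ vanishes on one of the intervals $I_i$ of stage $j$. Exactly $n_i$ integers precede $I_i$ in the list. So the points vanishing on $I_i$ are covered by $2^{n_i}$ sets of diameter at most $e^{-(j+1)n_i}$. For $s>0$, the sum of the $s$-th powers of all these diameters is at most
$$\sum_{n\ge1}\big(2e^{-s(j+1)}\big)^n,$$
which tends to $0$ as $j\to\infty$. ∎
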